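\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cd}{cd}
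\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Smooth models of moduli spaces]
{Canonical divisors of smooth models of singular moduli spaces of sheaves on a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Crepant resolution, moduli space, sheaf, K3 surface, discrepancy, Brauer group, jet scheme}

\begin{abstract}
Let $M$ be the moduli space of semistable sheaves with Mukai vector $v=mv_0$ on a generically polarized K3 surface over an algebraically closed field of any characteristic. Here $v_0$ is primitive, $m\ge2$, $v_0^2\ge2$ and $(m,v_0^2)\ne(2,2)$. We show that for each divisor $e>1$ of $m$ there is a prime divisor which lies on every smooth proper birational model of $M$ and has multiplicity $\frac{v^2}{2}(1-\frac1e)-e>0$ in its canonical divisor. In particular $M$ has no crepant resolution in any characteristic. We also show that if a smooth proper variety with numerically trivial canonical class dominates $M$ by a separable generically finite rational map, then $m$ divides the degree.
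\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a K3 surface over an algebraically closed field $k$ of arbitrary characteristic. Fix a primitive Mukai vector $v_0=(r_0,c_0,s_0)$ with $N:=v_0^2\ge2$, such that either $r_0>0$, or $r_0=0$, $c_0$ is effective and $s_0\neq0$. Let $v=mv_0$, and let $H$ be a polarization which is general for $v_0,2v_0,\dots,mv_0$ in the sense of \cite{KLS} \S2.4. We write $M=M(v)$ for the moduli space of $H$-semistable sheaves with Mukai vector $v$, and $M^s$ for its stable locus. By \cite{Mu}, $M^s$ is smooth of dimension $v^2+2$ and carries a nondegenerate $2$-form, whose Pfaffian is a nowhere vanishing volume form $\theta$. Unless stated otherwise we assume
\begin{equation}\label{eq:range}
m\ge2,\qquad (m,N)\ne(2,2).
\end{equation}

The basic example is the space $M_{2n}$ of rank 2 sheaves with $c_1=0$ and $c_2=2n$, for which $m=2$ and $N=2n-2$. Over $\cc$, O'Grady asks whether $M_{2n}$ has a symplectic desingularization or a smooth symplectic model, and he constructs one for $n=2$ (\cite{OG}, (0.1)). For $n\ge3$, Choy and Kiem \cite{CK} prove with the stringy E-function that there is no crepant resolution, and Kaledin and Lehn \cite{KL} independently rule out a symplectic one. Kaledin, Lehn and Sorger \cite{KLS} extend this to the whole range \eqref{eq:range} over $\cc$ by showing that $M$ is locally factorial. Namikawa's deformation theory \cite{Na}, combined with \cite{Ka}, also excludes smooth projective symplectic birational models over $\cc$.

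These results say that the canonical divisor of a smooth model is not zero. Our main result exhibits an explicit part of it which is the same on all smooth models, in every characteristic. Put
\[
a_e=\frac{v^2}{2}\Bigl(1-\frac1e\Bigr)-e .
\]
As $v^2\ge2m^2$, this is strictly increasing for $1\le e\le m$. By \eqref{eq:range} it is positive for $2\le e\le m$.

\begin{theorem}\label{thm:main}
For each divisor $e>1$ of $m$ there is a divisorial valuation $\nu_e$ of $k(M)$ with the following property. Let $Y$ be any smooth proper variety birational to $M$, and let $K_Y$ be the divisor of $\theta$ on $Y$. Then the center of $\nu_e$ on $Y$ is a prime divisor $D_e$, and
\[
K_Y=\sum_{e\mid m,\ e>1}a_eD_e+D'
\]
where $D'$ is effective and contains none of the $D_e$.
\end{theorem}

We do not assume that $Y$ is projective or that $Y\dashrightarrow M$ is a morphism. Taking $e=m$, we find on every $Y$ a component of $K_Y$ of multiplicity $N\binom m2-m$. For $M_{2n}$ the theorem gives $K_Y\ge(2n-4)D_2$. This is optimal over $\cc$: in \cite{OG} \S3, O'Grady contracts two of the three exceptional divisors of Kirwan's desingularization to get a smooth variety, and on that variety equality holds.

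\begin{corollary}\label{cor:main}
In every characteristic, $M$ is not birational to a smooth proper variety with numerically trivial canonical class. In particular $M$ has no crepant resolution.
\end{corollary}

Part of the obstruction survives on generically finite covers.

\begin{theorem}\label{thm:cover}
Let $Y$ be a smooth proper variety and let $\varphi:Y\dashrightarrow M$ be dominant, generically finite and separable, of degree $d$. Then the divisor of $\varphi^*\theta$ is effective. If a prime power $q>1$ divides $m/\gcd(m,d)$, this divisor has a component of multiplicity at least $a_q$. Hence if $K_Y$ is numerically trivial, then $m$ divides $d$.
\end{theorem}

The proofs use the Brauer class $\alpha\in\Br(M^s)$ which obstructs a universal sheaf. We show that a divisor along which $\alpha$ ramifies to order $e$ has discrepancy at least $a_e$, and we construct a valuation $\nu_e$ for which equality holds. By purity, $\alpha$ ramifies along divisors of $Y$ through the center of $\nu_e$. The discrepancy of $\nu_e$ is so small that it must be one of these divisors.

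In section 2 we recall facts on moduli spaces, Brauer groups and arcs. In section 3 we deduce the theorems from three propositions, which are proved in sections 4 and 5. In section 6 we prove a lemma on jets of commutators, which allows us to treat all characteristics at once.

The ramification of the obstruction class was used by Biswas, Hogadi and Holla \cite{BHH} to compute Brauer groups of desingularized moduli spaces of bundles on a curve; see \cite{BPT} for quivers. Groechenig, Wyss and Ziegler \cite{GWZ} study this class by means of lattices and twisted arcs on smooth stacks, and their point of view underlies sections 4 and 5. In characteristic zero, Budur \cite{Bu} and Vernet \cite{Ve} bound the jets of quiver moment maps in order to prove that their zero fibers have rational singularities. Degenerations of commutator equations appear in \cite{AA}.

\section{Preliminaries}

In this section we fix notation and state the results that we use.

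For a suitable vector space $U$ and $n\gg0$, let $Q$ be the scheme of quotients $U\otimes\cO_X(-n)\to E$ with $E$ semistable, $v(E)=v$ and $U\cong H^0(E(n))$. Let $G=PGL(U)$. In every characteristic, $M$ is projective, $\pi:Q\to M$ is a good quotient by $G$, and its restriction $Q^s\to M^s$ is a principal $G$-bundle (\cite{La}, \cite{HL} \S4.3). The Brauer class of this bundle is $\alpha$. By Langton's theorem (\cite{HL} Theorem 2.B.1), a semistable sheaf over the fraction field of a discrete valuation ring extends to a flat family with semistable special fiber.

Since $H$ is general, the Jordan--H\"older factors $E_1,\dots,E_\ell$ of the sheaf at a geometric point of $Q$ satisfy $v(E_i)=m_iv_0$. We call the partition $\tau=(m_1,\dots,m_\ell)$ of $m$ the \emph{type} of the point, and put
\[
c(\tau)=N\sum_{i<j}m_im_j-(\ell-1).
\]
Merging two parts lowers $c(\tau)$. Hence $c(\tau)\ge N(m-1)-1$ when $\ell\ge2$. Note also that
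\begin{equation}\label{eq:ce}
c(m/e,\dots,m/e)=a_e+1 .
\end{equation}

At a point $z\in Q$ with sheaf $E$ there is an exact sequence
\begin{equation}\label{eq:tangent}
0\to\End(U)/\End(E)\to T_zQ\to\Ext^1(E,E)\to0 .
\end{equation}
The obstructions lie in the kernel $W$ of the trace $\Ext^2(E,E)\to H^2(\cO_X)$ (\cite{HL} \S4.5, \cite{LO}). By Serre duality, $h:=\dim W=\dim\End(E)-1$. Thus $Q$ is formally cut out in $T_zQ$ by at most $h$ equations, and their quadratic part is the Yoneda square $\Upsilon(x)=x\cup x$. We have
\begin{equation}\label{eq:expdim}
\dim T_zQ-h=\dim G+v^2+2 .
\end{equation}
For stable $E$ we have $W=0$. So the perfect pairing on $\Ext^1(E,E)$ is alternating even in characteristic 2, and $\theta$ is defined.

Next we turn to Brauer groups, for which we refer to \cite{CTS}. We write $\Br(S)=H^2(S,\mathbb G_m)$. Let $R$ be a discrete valuation ring with fraction field $K$. A class in $\Br(K)$ is \emph{unramified} if it lies in $\Br(R)$; this can be tested after completion. Suppose $R$ is complete, and let $K'$ be the maximal unramified extension of $K$, with Galois group $\Gamma$. Then the valuation gives an exact sequence
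\begin{equation}\label{eq:witt}
0\to\Br(R)\to H^2(\Gamma,K'^\times)\to H^2(\Gamma,\zz)\to0 .
\end{equation}
In particular, the cyclic algebra defined by a uniformizer and an unramified cyclic field extension of degree $e$ has order $e$ modulo $\Br(R)$.

\begin{theorem}[\cite{Ce} Theorem 1.2]\label{thm:purity}
Let $S$ be a regular integral noetherian scheme. A Brauer class of its function field lies in $\Br(S)$ if it is unramified along every prime divisor of $S$.
\end{theorem}

Finally we need a form of the change of variables formula for arcs \cite{DL} which is insensitive to inseparability. Let $k\subset\Omega$ be algebraically closed fields. For $y\in\Omega((t))^d$, let $k_n\subset\Omega$ be the algebraic closure of the field generated over $k$ by the coefficients of $y$ in degrees $<n$. Put
\[
\cd_k(y)=\lim_{n\to\infty}\bigl(nd-\trdeg(k_n/k)\bigr)\in\zz\cup\{\infty\};
\]
the sequence is nondecreasing. For an intermediate algebraically closed field $k'$, the definition gives
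\begin{align}
\cd_{k'}(y)&\le\cd_k(y)+\trdeg(k'/k),\label{eq:cd1}\\
\cd_k(y,w)&\le\cd_k(y)+\cd_{k'}(w)\quad\text{if $y$ has coefficients in $k'$.}\label{eq:cd2}
\end{align}
Let $Z$ be a smooth variety of dimension $d$ over $k((t))$. Let $z\in Z(\Omega((t)))$, and let $\eta$ be a $d$-form which is regular and nonzero at $z$. For \'etale coordinates $y=(y_1,\dots,y_d)$ near $z$, put
\[
\cd_k(z,\eta)=\cd_k(y(z))+\ord_t\frac{\eta}{dy_1\cdots dy_d}(z).
\]

\begin{lemma}\label{lem:change}
The number $\cd_k(z,\eta)$ does not depend on the coordinates.
\end{lemma}

\begin{proof}
Let $y'$ be other coordinates and $J=\partial y'/\partial y$. By the inverse function theorem, for $n\gg0$ there is a point $z_n$ near $z$ such that $y(z_n)$ is the truncation of $y(z)$ to degrees $<n$. It is algebraic over $k_n((t))$. Its coefficients therefore have finite orbits under $\mathrm{Aut}(\Omega/k_n)$, so $z_n$ is defined over $k_n((t))$. For $n\gg0$, Taylor's formula gives
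\[
y'(z)\in y'(z_n)+t^nJ(z_n)\,\Omega[[t]]^d .
\]
For $n'\gg n$, the right side modulo $t^{n'}$ is an affine space defined over $k_n$, of dimension $(n'-n)d-\ord_t\det J(z)$. Hence $\cd_k(y'(z))\ge\cd_k(y(z))+\ord_t\det J(z)$. By symmetry equality holds, which is the assertion.
\end{proof}

Let $C=\{y_1=\dots=y_c=0\}$ be a smooth irreducible subvariety of a smooth $k$-variety with \'etale coordinates $y$. By the \emph{generic arc through $C$} we mean an arc $z$ with $z(0)\in C$ such that all remaining coefficients of $y(z)$ are algebraically independent over $k$. It satisfies $\cd_k(y(z))=c$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:cover}}

We shall see in Lemma \ref{lem:normal} that $M$ is an irreducible normal variety in every characteristic. A \emph{divisorial valuation} $\nu$ of $k(M)$ is the order of vanishing along a prime divisor on a smooth, not necessarily proper, birational model. We attach three invariants to it:
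\begin{enumerate}
\item the order $a(\nu)$ of $\theta$ along the divisor;
\item the least integer $e(\nu)>0$ such that $e(\nu)\alpha$ is unramified at $\nu$;
\item the type $\tau(\nu)$ of the center of $\nu$ on $M$.
\end{enumerate}
Recall that the restriction of a divisorial valuation to a smaller function field is trivial or a multiple of a divisorial valuation.

The first of the following propositions is proved in \S\ref{sec:quot}, and the other two in \S\ref{sec:ram}.

\begin{proposition}\label{prop:disc}
For every divisorial valuation $\nu$, we have $a(\nu)+1\ge c(\tau(\nu))$.
\end{proposition}

\begin{proposition}\label{prop:ram}
For every $j$, the number of parts of $\tau(\nu)$ equal to $j$ is divisible by $e(\nu)$.
\end{proposition}

\begin{proposition}\label{prop:exist}
For each divisor $e>1$ of $m$, there is a divisorial valuation $\nu_e$ such that $e$ divides $e(\nu_e)$ and $a(\nu_e)\le a_e$.
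\end{proposition}

If $\nu$ is centered in $M^s$, then $a(\nu)\ge0$. Otherwise $a(\nu)\ge N(m-1)-2>0$ by Proposition \ref{prop:disc}. By Proposition \ref{prop:ram}, the parts of $\tau(\nu)$ can be merged into $e(\nu)$ equal parts. Together with \eqref{eq:ce}, this shows that for every $\nu$
\begin{equation}\label{eq:key}
a(\nu)\ge0,\qquad e(\nu)\mid m,\qquad a(\nu)\ge a_{e(\nu)} .
\end{equation}
Since $a_e$ is strictly increasing, it follows that $e(\nu_e)=e$ and $a(\nu_e)=a_e$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:key}, $K_Y$ is effective. It remains to show that the center $y\in Y$ of $\nu_e$ has codimension one.

Let $F_1,\dots,F_p$ be the prime divisors through $y$ along which $\alpha$ is ramified, and let $e_i=e(\ord_{F_i})\geq 2$. By Theorem \ref{thm:purity}, the class $\mathrm{lcm}(e_1,\dots,e_p)\,\alpha$ lies in $\Br(\cO_{Y,y})$. It is then unramified at $\nu_e$, so $e$ divides $\mathrm{lcm}(e_1,\dots,e_p)$.

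Since $Y$ is smooth, a local generator of $\omega_Y$ at $y$ has order at least $\codim y-1$ along $\nu_e$. Therefore \eqref{eq:key} gives
\begin{equation}\label{eq:center}
a_e\ \ge\ \codim y-1+\nu_e(K_Y)\ \ge\ \codim y-1+\sum_ia_{e_i}.
\end{equation}
Suppose $e_i<e$ for all $i$. Then $e$ is not a prime power, so $e\ge6$. Also the $e_i$ take at least two different values. Hence
\[
\sum_ia_{e_i}\ \ge\ a_2+a_3=\tfrac7{12}v^2-5\ >\ \tfrac12v^2-6\ >\ a_e,
\]
contradicting \eqref{eq:center}. So some $e_i\ge e$, and \eqref{eq:center} forces $\codim y=1$.
\end{proof}

A nonzero effective divisor on a smooth proper variety is not numerically trivial, so Corollary \ref{cor:main} follows.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
For a prime divisor $F\subset Y$, the restriction of $\ord_F$ to $k(M)$ is a positive multiple of a divisorial valuation $\nu_F$. The order of $\varphi^*\theta$ along $F$ is at least $a(\nu_F)\ge0$. Let $j$ be the least common multiple of all the $e(\nu_F)$; it divides $m$. By Theorem \ref{thm:purity}, $j\varphi^*\alpha\in\Br(Y)$.

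Let $R$ be the valuation ring of $\nu_m$, and $R'$ its integral closure in $k(Y)$. As $Y$ is proper, $\Spec R'$ maps to $Y$, so $j\varphi^*\alpha\in\Br(R')$. Taking the norm for the finite flat extension $R'/R$, we get $jd\alpha\in\Br(R)$. Thus $m$ divides $jd$, and $q$ divides $j$. Since $q$ is a prime power, it divides some $e(\nu_F)$. Then $a(\nu_F)\ge a_q$ by \eqref{eq:key}.
\end{proof}

\begin{remark}
The condition on the degree in Theorem \ref{thm:cover} cannot be dropped. Let $k=\cc$ and $\mathrm{Pic}(X)=\zz H$, and let $g$ be the genus of the curves in $|mH|$. Raising line bundles of degree one on these curves to the $m$-th power gives a rational map of degree $m^{2g}$ from the symplectic manifold $M(0,mH,2-g)$ to $M(0,mH,m+1-g)$. The latter Mukai vector is $m$ times a primitive one.
\end{remark}

\begin{remark}
For $m\ge3$ we have not determined whether the $D_e$ are the only components common to all the divisors $K_Y$. Nor do we know whether there is a $Y$ for which $a_m$ is the largest multiplicity in $K_Y$.
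\end{remark}

\section{Analysis of the Quot scheme}\label{sec:quot}

The aim of this section is to prove Proposition \ref{prop:disc}. Up to Lemma \ref{lem:normal} we allow any $m\ge1$ and $N\geq 2$.

Let $z\in Q(\Omega)$ with $\Omega$ algebraically closed. Let $E_1,\dots,E_\ell$ be the successive quotients of a Jordan--H\"older filtration of its sheaf, and let $\tau$ be its type. Suppose the $E_i$ fall into $r$ isomorphism classes, with multiplicities $n_1,\dots,n_r$. Since $\dim M^s(m_iv_0)=Nm_i^2+2\ge4$, the $E_i$ are defined over an algebraically closed subfield $k'\subset\Omega$ with
\begin{equation}\label{eq:trdeg}
\trdeg(k'/k)+4(\ell-r)\le\sum_{i=1}^\ell(Nm_i^2+2).
\end{equation}
We work over $k'$. Write $U=\bigoplus U_i$ with $U_i\cong H^0(E_i(n))$, and let $z_0\in Q(k')$ be the resulting point with sheaf $E=\bigoplus E_i$. It is fixed by the torus $T\subset G$ of elements which are scalar on each $U_i$. Let $\lambda(s)\in T$ act on $U_i$ by $s^{-i}$, and put
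\[
Q^+=\{z'\in Q\mid \lim_{s\to0}\lambda(s)z'=z_0\}.
\]
Then $z\in G\cdot Q^+$. Moreover $Q^+$ is stable under the group $B\subset G$ of block upper triangular matrices with scalar diagonal blocks.

Let $V=T_{z_0}Q$, and let $W$ be the obstruction space at $z_0$, of dimension $h=\sum n_a^2-1$. The spaces $\Hom(U_j,U_i)$ and $\Ext^*(E_j,E_i)$ have $\lambda$-weight $j-i$. We write $V_{>0}$, $V_{\le0}$ and so on for sums of weight spaces, and set
\[
\beta=\dim V_{\le0}-\dim W_{\le0}-4(\ell-r).
\]
With $u_i=\dim U_i$, \eqref{eq:tangent} and Riemann--Roch give
\[
\dim V_{\le0}-\dim W_{\le0}=1+\sum_{i\ge j}(u_iu_j+Nm_im_j),\qquad
\codim_GB=\sum_{i\ge j}u_iu_j-\ell .
\]
Hence by \eqref{eq:trdeg},
\begin{equation}\label{eq:beta}
\beta-\codim_GB-\trdeg(k'/k)\ \ge\ c(\tau).
\end{equation}

By Serre duality, $\Ext^2(E,E)=\bigoplus_a\mathfrak{gl}(n_a)$. We shall restrict $\Upsilon$ to the following subspace of $\Ext^1(E,E)$. For the $a$-th isomorphism class, choose a four-dimensional symplectic subspace of its self-extension space. This gives four $n_a\times n_a$ matrices $X_{a1},Y_{a1},X_{a2},Y_{a2}$. For $a\ge2$, choose also a factor $E_i$ in class $a$, a factor $E_j$ in class 1, and dual lines in $\Ext^1(E_j,E_i)$ and $\Ext^1(E_i,E_j)$, with coordinates $p_a,q_a$. On this subspace the components of $\Upsilon$ satisfy
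\begin{equation}\label{eq:yoneda}
\begin{split}
\Upsilon_a&=[X_{a1},Y_{a1}]+[X_{a2},Y_{a2}]+(\text{terms in $p,q$ only}),\\
\mathrm{tr}\,\Upsilon_a&=p_aq_a\qquad(a\ge2).
\end{split}
\end{equation}
In particular the $h$ components of $\Upsilon:V\to W$ are linearly independent, so exactly $h$ equations are needed at $z_0$.

Since $T$ is linearly reductive, coordinates and equations can be chosen to be eigenfunctions. We get a smooth affine $T$-variety $P\ni z_0$ and equivariant maps
\[
x:P\to V,\qquad f:P\to W
\]
with the following properties. The map $x$ is \'etale with $x(z_0)=0$, the scheme $Q_0=f^{-1}(0)$ is an open neighborhood of $z_0$ in $Q$, and $f=\Upsilon(x)+(\text{higher order terms})$.

Put $LV=V_{>0}+tV[[t]]$ and $LW=W_{>0}+tW[[t]]$. There are only finitely many monomials in $x$ of given weight and of bounded degree in the variables of weight $\le0$. So the Taylor series of $f$ defines a map $f:LV\to LW$, which is polynomial modulo each power of $t$. Suppose $\gamma$ is an arc in $P$ with $\lim_{s\to 0}\lambda(s)\gamma(0)=z_0$. Then $x(\gamma)\in LV$, and $f(\gamma)$ is given by the Taylor series. Indeed, $\lambda(s)\gamma(s^b)$ is an arc through $z_0$ for $b\gg0$.

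We need the following lemma, which is proved in \S\ref{sec:jets}.

\begin{lemma}\label{lem:jets}
Let $\fn$ be the algebra of $n\times n$ matrices over $k[[t]]$ which are strictly upper triangular modulo $t$. For every $\kappa\ge1$, the equation $[X_1,Y_1]+[X_2,Y_2]=0$ defines a subset of $(\fn/t^\kappa\fn)^4$ of codimension at least $\kappa(n^2-1)-4(n-1)$.
\end{lemma}

\begin{corollary}\label{cor:contact}
The set $C_\kappa=\{x\in LV\mid f(x)\in t^\kappa LW\}$ has codimension at least $\kappa h-4(\ell-r)$ in $LV$.
\end{corollary}

\begin{proof}
We compute modulo $t^{\kappa+1}$. For $b\gg0$, the action $x(t)\mapsto\lambda(s)x(s^bt)$ contracts $C_\kappa$ to the origin. So $C_\kappa$ has the dimension of its tangent cone there, and it suffices to prove the bound with $\Upsilon$ in place of $f$.

The codimension of a cone does not increase when we restrict to a linear subspace or specialize its homogeneous equations. Restrict to the subspace of \eqref{eq:yoneda}, and rescale $p,q$ so that they drop out of the first equation. We are left with the conditions
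\[
[X_{a1},Y_{a1}]+[X_{a2},Y_{a2}]\in t^\kappa\fn\quad(a\geq 1),\qquad p_aq_a\equiv0\bmod t^{\kappa+1}\quad(a\ge2)
\]
in disjoint sets of variables. The matrices range over $\fn$, and exactly one of $p_a,q_a$ is required to vanish at $t=0$. So each condition of the second kind has codimension $\kappa$. Now add up, using Lemma \ref{lem:jets}.
\end{proof}

\begin{lemma}\label{lem:normal}
The scheme $Q$ is a nonempty local complete intersection in which $Q^s$ is dense. Under \eqref{eq:range}, $Q-Q^s$ has codimension at least 2, and $Q$ and $M$ are normal and irreducible.
\end{lemma}

\begin{proof}
The set $C_1$ is defined by the vanishing of $f:V_{>0}\to W_{>0}$ at $x(0)$, together with $\dim W_{\le0}$ further equations. All of these are quasi-homogeneous. By Corollary \ref{cor:contact}, the zero set of $f$ in $V_{>0}$ therefore has codimension at least $\dim W_{>0}-4(\ell-r)$. The map $x$ sends $Q^+$ into this zero set with finite fibers. Thus $\dim Q^+\le\dim V-h-\beta$.

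As $z\in G\cdot Q^+$, the closure of the image of $z$ in the $k$-scheme $Q$ has dimension at most
\[
\trdeg(k'/k)+\codim_GB+\dim Q^+\ \le\ \dim G+v^2+2-c(\tau),
\]
by \eqref{eq:expdim} and \eqref{eq:beta}. Every component of $Q$ has dimension at least $\dim G+v^2+2$, and $c(\tau)\ge1$ for $\ell\geq 2$. So $Q^s$ is dense and $Q$ is a local complete intersection. Under \eqref{eq:range} we have $c(\tau)\ge2$. Then $Q$ is normal by Serre's criterion, and so is $M$.

It remains to see that $M$ is nonempty and connected, for then so is $Q$. In characteristic zero this is in \cite{KLS} \S\S2.4 and 4. In positive characteristic we argue as in \cite{Ch} Theorem 2.4. By \cite{Ch} Proposition 1.5, $(X,H,c_0)$ lifts to a complete discrete valuation ring of characteristic zero. The polarization remains general, since a wall on the generic fiber specializes to a wall. The relative moduli space is projective \cite{La}, so its special fiber is nonempty. Its stable locus is smooth over the base (\cite{Mu} Theorem 1.17) and is dense in the special fiber. Hence the geometrically irreducible generic fiber is dense, and the special fiber is connected by Zariski's connectedness theorem.
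\end{proof}

From now on we assume \eqref{eq:range} again. Let $\theta_G$ be an invariant volume form on $G$, and let $\theta_Q=\pi^*\theta\wedge\theta_G$ on $Q^s$. By Lemma \ref{lem:normal}, this form generates $\omega_Q$. Writing $dx/df$ for the residue form, we get
\begin{equation}\label{eq:residue}
\theta_Q=(\text{a unit on }Q_0)\cdot dx/df .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
Choose a smooth model which maps to $M$ and on which $\nu$ is a smooth divisor. Let $\gamma$ be the generic arc through this divisor, defined over an algebraically closed field $\Omega$. Its generic point lies in $M^s$, and
\[
\cd_k(\gamma,\theta)=a(\nu)+1 .
\]
Since $\Br(\Omega((t)))=0$, Langton's theorem lifts $\gamma$ to an arc $\gamma_1\in Q(\Omega[[t]])$. We apply the above construction to $z=\gamma_1(0)$, which has type $\tau(\nu)$. After a translation by $G(\Omega)$ we may assume $\gamma_1(0)\in Q^+$.

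Let $g$ be the generic arc through $B$ in $G$, taken over $\Omega$, and put $\gamma_2=g\gamma_1$. Then $\gamma_2(0)\in Q^+$. Near the generic point of $\gamma_2$, choose coordinates $(y,w)$ on $Q^s$ with $y$ pulled back from $M^s$. The functions $w$ are coordinates on the fiber of $\pi$, which is a copy of $G$ over $\Omega((t))$. By \eqref{eq:cd2} and Lemma \ref{lem:change},
\[
\cd_k(\gamma_2,\theta_Q)\le\cd_k(\gamma,\theta)+\cd_\Omega(g,\theta_G)=a(\nu)+1+\codim_GB .
\]
In view of \eqref{eq:cd1} and \eqref{eq:beta}, it suffices to prove that $\cd_{k'}(\gamma_2,\theta_Q)\ge\beta$.

Near the generic point of $\gamma_2$, complete $f$ to coordinates $(w',f)$ on $P$. For $\kappa\gg0$, the inverse function theorem gives an arc $\gamma_3$ in $P$ with $\gamma_3(0)=\gamma_2(0)$ and $w'(\gamma_3)=w'(\gamma_2)$, such that $f(\gamma_3)$ is an element of $t^\kappa LW$ whose coefficients are new indeterminates. Computing in the coordinates $(w',f)$, we get from \eqref{eq:cd2} and \eqref{eq:residue}
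\[
\cd_{k'}(\gamma_3,dx)\le\cd_{k'}(\gamma_2,\theta_Q)+\kappa h+\dim W_{\le0}.
\]
On the other hand $x(\gamma_3)\in C_\kappa$. Computing in the coordinates $x$, we get from Corollary \ref{cor:contact}
\[
\cd_{k'}(\gamma_3,dx)\ge\dim V_{\le0}+\kappa h-4(\ell-r).
\]
The two inequalities give $\cd_{k'}(\gamma_2,\theta_Q)\ge\beta$.
\end{proof}

\section{Ramification of the obstruction class}\label{sec:ram}

In this section we prove Propositions \ref{prop:ram} and \ref{prop:exist}.

\begin{proof}[Proof of Proposition \ref{prop:ram}]
Let $b$ be the number of parts of $\tau(\nu)$ equal to $j$. We must show that $b\alpha$ is unramified. Let $K$ be the completion of $k(M)$ at $\nu$, and let $K'$ and $\Gamma$ be as in \eqref{eq:witt}. Let $R'$ be the valuation ring of $K'$, with uniformizer $t$. Its residue field $k_\nu$ is separably closed.

Let $i$ be the index of $\alpha$ over $K'$; in characteristic zero, $i=1$. Tensoring the twisted universal sheaf with an oppositely twisted vector space of rank $i$ gives a sheaf $\cF$ on $X_{K'}$. It is geometrically a sum of $i$ copies of the generic stable sheaf, and $\cD=\End(\cF)$ is a central division algebra of degree $i$. Let $\Lambda\subset\cD$ be its valuation ring, which is free of rank $i^2$ over $R'$. The residue ring $\bar\Lambda$ is a purely inseparable field extension of $k_\nu$, say of degree $\delta$. If $\epsilon$ is the ramification index of $\Lambda$, then $\epsilon\delta=i^2$. The valuation of $\cD$ is $\frac1i\nu\circ\Nrd$, so $\epsilon\mid i$. Therefore $i\mid\delta$.

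Let $\cA$ be the category of sheaves on $X_{R'}$ which are iterated extensions of semistable sheaves on the closed fiber with the reduced Hilbert polynomial of $v$. It is closed under kernels, cokernels and extensions. Let $\phi$ be the additive function on $\cA$ which counts the geometric Jordan--H\"older factors with Mukai vector $jv_0$.

We claim that $\phi$ is divisible by $\delta$ on any object of $\cA$ with a $\Lambda$-action. Filtering by the powers of the maximal ideal of $\Lambda$, we may assume that the object is a sheaf on $X_{\bar\Lambda}$. Its base change from $k_\nu$ to $\bar k_\nu$ is then an iterated extension of $\delta$ copies of a single sheaf, which is necessarily semistable. This proves the claim.

By a \emph{lattice} we mean a flat extension $\cL\subset\cF$ over $R'$ with semistable special fiber. Lattices exist by Langton's theorem. By the snake lemma, a subsheaf of a lattice is a lattice if and only if the quotient lies in $\cA$. Hence a finite sum of lattices is a lattice, and there is a $\Lambda$-stable lattice $\cL$. For two $\Lambda$-stable lattices put
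\[
[\cL_1:\cL_2]=\phi(\cL_1/t^n\cL)-\phi(\cL_2/t^n\cL),\qquad n\gg0 .
\]
By the claim this is divisible by $i$.

Since $M(iv)$ is separated, $\cL/t\cL$ is geometrically S-equivalent to $i$ copies of the sheaf at the center of $\nu$. So $[\cL:t\cL]=ib$. The powers of the maximal ideal of $\Lambda$ filter $\cL/t\cL$ by $\epsilon$ isomorphic sheaves. Thus $\epsilon\delta=i^2$ divides $ib$, that is, $i\mid b$. The homomorphism $c\mapsto[\cL:c\cL]$ on $\cD^\times$ is trivial on $\Lambda^\times$, so it is determined by its value at $t$. We obtain
\[
[\cL:c\cL]=b\,\nu(\Nrd c).
\]

Lift the elements $\sigma\in\Gamma$ continuously to semilinear automorphisms $g_\sigma$ of $\cF$, and write $g_\sigma g_\rho=c_{\sigma,\rho}\,g_{\sigma\rho}$ with $c_{\sigma,\rho}\in\cD^\times$. The cocycle $\Nrd c_{\sigma,\rho}$ is the obstruction to descending to $K$ the determinant of our twisted vector space of rank $i$. So it represents $\pm i\alpha$ in $H^2(\Gamma,K'^\times)$. The integers $\psi(\sigma)=\frac1i[\cL:g_\sigma\cL]$ satisfy
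\[
\psi(\sigma)+\psi(\rho)-\psi(\sigma\rho)=\frac bi\,\nu(\Nrd c_{\sigma,\rho}).
\]
Hence $b\alpha=\frac bi\cdot i\alpha$ maps to zero in $H^2(\Gamma,\zz)$. By \eqref{eq:witt} it is unramified.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
We obtain $\nu_e$ from a weighted deformation of $Q$ to a normal cone.

\smallskip\noindent\textbf{Step 1: the deformation.}
Write $U=U_1\oplus\dots\oplus U_e$ with identical summands. Let $T$ and $\lambda$ be as in \S\ref{sec:quot}, and let $\sigma\in G$ permute the summands cyclically. Then $\sigma$ commutes in $G$ with the group scheme $\mu_e$, embedded by $\lambda$.

By Lemma \ref{lem:normal} there are stable sheaves with Mukai vector $v/e$. Fix a component of their Quot scheme. Let $Z\subset Q$ be the set of sums of $e$ points of this component whose sheaves are pairwise nonisomorphic. It is smooth and irreducible, and $\langle\sigma\rangle$ acts freely on it. By \eqref{eq:tangent} it is open in the fixed scheme of $\mu_e$. After shrinking $Z$, we can find an affine open set $\Spec A\subset Q$, stable under $T$ and $\sigma$, whose $\mu_e$-fixed scheme is $Z$.

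Write $A=\bigoplus_{j=0}^{e-1}A_j$, where $A_j$ consists of the functions $F$ with $F\circ\lambda(\zeta)=\zeta^jF$ for $\zeta\in\mu_e$. Put
\[
\tilde A=A_0[s][\,s^{-j}A_j\mid 0<j<e\,]\subset A[s,s^{-1}],\qquad \Delta=\Spec\tilde A/s\tilde A .
\]
We claim that $\Delta$ is integral.

Take $z_0\in Z$ and $P,x,f$ as in \S\ref{sec:quot}. Here $f$ consists of $e-1$ invariant functions, and near $z_0$ the fixed scheme of $\mu_e$ in $P$ is $Z$. For each coordinate $x$, let $j(x)\in\{0,\dots,e-1\}$ be its weight modulo $e$, and put $\tilde x=s^{-j(x)}x$. The same construction applied to $P$ gives, near $z_0$, a variety $\tilde P$ which is smooth over $k[s]$ with relative coordinates $\tilde x$. Its fiber over $s=0$ is an affine space bundle over $Z$. As $f$ is invariant and vanishes on $Z$, the functions $\tilde f=s^{-e}f$ are regular on $\tilde P$. On the affine space over $z_0$ they are weighted homogeneous polynomials, whose terms of lowest ordinary degree are $\Upsilon(\tilde x)$.

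In terms of the components $x_{ij}\in\Ext^1(E_j,E_i)$, we have $\Upsilon_i=\sum_{j\ne i}c_{ij}$ with $c_{ij}=\mathrm{tr}(x_{ij}\cup x_{ji})=-c_{ji}$. The $c_{ij}$ for $i<j$ are quadrics of rank at least 4 in disjoint sets of variables, so they define a flat map with integral fibers. The scheme $\Upsilon^{-1}(0)$ is the preimage of a linear subspace of codimension $e-1$. It is thus an integral complete intersection. It is therefore the tangent cone of the fiber of $\{\tilde f=0\}$ over $z_0$, and this fiber is an integral complete intersection too.

It follows that $s,\tilde f$ is a regular sequence. So $\{\tilde f=0\}$ has no $s$-torsion and agrees with $\Spec\tilde A$ over a neighborhood of $z_0$. Moreover $\Delta\to Z$ is flat with integral fibers. This proves the claim.

\smallskip\noindent\textbf{Step 2: the ramification.}
Let $\mu_e$ act on $s$ with weight one and let $\sigma$ fix $s$. Put $t=s^e$, $L=k(Q)(s)$, $L_0=L^{\mu_e}$ and $L_1=L_0^\sigma$. Then $k(M)\subset L_1$. Since $\tilde A=\tilde A^{\mu_e}[s]/(s^e-t)$, the divisor $\Delta$ defines a valuation of $L_0$ with uniformizer $t$ and residue field $k(\Delta)$. The group $\langle\sigma\rangle$ preserves it and acts faithfully on the residue field. So after completion, $L_0/L_1$ is an unramified cyclic extension of degree $e$.

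The map $\Spec L\to Q^s$ is equivariant for $\mu_e\times\langle\sigma\rangle$. Hence over $L_1$, the bundle $Q^s\to M^s$ is induced from the $\mu_e\times\langle\sigma\rangle$-torsor $\Spec L$. This group acts on $U=U_1\otimes k^e$ by the standard diagonal and shift matrices. So $\alpha$ pulls back, up to sign, to the cyclic algebra $(L_0/L_1,\sigma,t)$, which has order $e$ modulo unramified classes.

In particular $\ord_\Delta$ is nontrivial on $k(M)$. Its restriction is $eb\,\nu_e$ for a divisorial valuation $\nu_e$ and an integer $b\ge1$. Since unramified classes pull back to unramified classes, $e$ divides $e(\nu_e)$.

\smallskip\noindent\textbf{Step 3: the discrepancy.}
We compute the order of $\pi^*\theta$ along $\Delta$, as a differential form on $\Spec\tilde A$ relative to $k[s]$. Note that $\Spec\tilde A$ is smooth over $k[s]$ at the generic point of $\Delta$.

Choose a basis $\{\xi\}$ of $\Lie G$ consisting of $T$-eigenvectors and containing a basis of $\Lie T$. Let $j(\xi)\in\{0,\dots,e-1\}$ be the $\lambda$-weight of $\xi$ modulo $e$. The vector field $\xi$ lowers the degree in $A$ by $j(\xi)$ modulo $e$, so $\tilde\xi=s^{j(\xi)}\xi$ is a derivation of $\tilde A$. Up to a constant, $\pi^*\theta$ is the contraction of $\theta_Q$ with all the $\xi$. By \eqref{eq:residue} it is a unit times $s^w$ times the contraction of $d\tilde x/d\tilde f$ with all the $\tilde\xi$, where by \eqref{eq:tangent}
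\begin{align*}
w&=\sum_xj(x)-e(e-1)-\sum_\xi j(\xi)\\
&=e\binom e2N\Bigl(\frac me\Bigr)^2-e(e-1)=e(a_e+1).
\end{align*}

We check that the $\tilde\xi$ are linearly independent at the generic point of $\Delta$. Split \eqref{eq:tangent} equivariantly. Take the coordinates on $\Lie G/\Lie T$ dual to our basis, together with one coordinate $x_i$ on $\Ext^1(E_{i+1},E_i)$ for each $1\le i<e$. Consider the square matrix $(\tilde\xi(\tilde x))$ for these coordinates, on the fiber of $\Delta$ over $z_0$. At the vertex of this fiber, the rows with $\xi\notin\Lie T$ form the matrix $(I\ \,0)$. The rows with $\xi\in\Lie T$ are linear in $\tilde x$, and the weights of the $x_i$ are a basis of the character group of $T$. So the lowest term of the determinant is a nonzero multiple of $\prod\tilde x_i$. It does not vanish identically on the tangent cone $\Upsilon^{-1}(0)$, so the determinant is nonzero on $\Delta$.

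Thus $\pi^*\theta$ has order exactly $e(a_e+1)$ along $\Delta$. On a smooth model where $\nu_e$ is the divisor $y_1=0$, the form $\theta$ is a unit times $y_1^{a(\nu_e)}dy_1\,dy_2\cdots$. The pull-back of $y_1$ is divisible by $s^{eb}$, and so is its differential relative to $k[s]$. Hence $eb\,(a(\nu_e)+1)\le e(a_e+1)$, which gives $a(\nu_e)\le a_e$.
\end{proof}

\section{Jets of a sum of two commutators}\label{sec:jets}

It remains to prove Lemma \ref{lem:jets}. The case $n=1$ is trivial. For $n=2$, restrict to
\[
X_1=\begin{pmatrix}tx&x'\\0&0\end{pmatrix},\quad
Y_1=\begin{pmatrix}0&y\\ty'&0\end{pmatrix},\quad
X_2=\begin{pmatrix}tx''&0\\0&0\end{pmatrix},\quad
Y_2=\begin{pmatrix}0&0\\ty''&0\end{pmatrix}.
\]
The equations become $x'y'\equiv0\bmod t^\kappa$ and $xy\equiv x''y''+xy'\equiv0\bmod t^{\kappa-1}$. Rescaling $x$ specializes the last one to $x''y''\equiv0$. So the codimension is at least $3\kappa-2$.

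For $n\ge3$ we use the following formula. If $\Phi:V_1\times V_2\to V_3$ is bilinear, then
\begin{equation}\label{eq:dual}
\dim V_3-\codim\Phi^{-1}(0)=\max_\rho\bigl(\dim\{\xi\in V_3^*\mid\rk(\xi\circ\Phi)\le\rho\}-\rho\bigr).
\end{equation}
Indeed, the two projections of $\{(x,\xi)\mid\xi(\Phi(x,\cdot))=0\}$ show that both sides equal the dimension of this set minus $\dim V_1$.

In this section $\fg$ denotes the algebra of $n\times n$ matrices over $k[t,t^{-1}]$. Let $\Pi\in\fg$ have entries $\Pi_{i,i+1}=1$, $\Pi_{n,1}=t$ and zero elsewhere. Grade $\fg$ by $\fg_a=\{\text{diagonal matrices over }k\}\cdot\Pi^a$. Then $\dim\fg_a=n$ and $\fn/t^\kappa\fn=\fg_1\oplus\dots\oplus\fg_{\kappa n}$. For $x\in\fg_a$ and $y\in\fg_b$, the components of $[x,y]$ are
\begin{equation}\label{eq:binomial}
x_iy_{i+a}-y_ix_{i+b},\qquad i\in\zz/n .
\end{equation}
If $n$ is even, the part of $\fg$ of even degree is a product $\fm_0\times\fm_1$ of two such algebras of size $n/2$, according to the parity of the indices.

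Suppose $b-a\in\{1,2\}$. By the \emph{blocks} for $(a,b)$ we mean $\fm_0$ and $\fm_1$ if $a,b,n$ are all even. Otherwise $\gcd(a,b,n)=1$, and we call $\fg$ the only block.

\begin{lemma}\label{lem:block}
Assume the blocks have size at least 2. Let $K\subset\fg$ be a graded subalgebra containing $t^{\pm1}$, and let $u$ be the number of blocks it contains. Then
\[
\dim\{(x,y)\in K_a\times K_b\mid[x,y]=0\}\le n+u .
\]
\end{lemma}

\begin{proof}
Let $S\subset\fg_a\times\fg_b$ be the set of commuting pairs. Suppose first that $\gcd(a,b,n)=1$. For each $i$, take the difference of the exponent vectors of the two monomials in \eqref{eq:binomial}. The coefficients of a linear relation among these $n$ vectors are invariant under shifts by $a$ and by $b$, hence constant. So any $n-1$ of the vectors are independent.

Given $i_0$, we can therefore weight the variables so that $x_iy_{i+a}$ is the initial term of \eqref{eq:binomial} for all $i\ne i_0$. These monomials are pairwise coprime and involve neither $x_{i_0}$ nor $y_{i_0+a}$. Thus $\dim S\le n+1$, and a component of dimension $n+1$ lies in no coordinate hyperplane. Such a component is stable under conjugation by diagonal matrices. So its projections span $\fg_a$ if $n\nmid a$, and $\fg_b$ if $n\nmid b$. Together with $t^{\pm1}$ they generate $\fg$. This proves the lemma when there is one block.

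When there are two blocks, $S=S_0\times S_1$ with $\dim S_i\le n/2+1$. Suppose $C\subset S\cap(K_a\times K_b)$ is irreducible of dimension $n+j$ with $j\in\{1,2\}$. For at least $j$ values of $i$, the image of $C$ in $S_i$ has dimension $n/2+1$. For such an $i$, the even part of $K$ surjects onto $\fm_i$ by the previous paragraph. It does not inject into $\fm_{1-i}$, because $\dim C>\dim S_{1-i}$. So $K\cap\fm_i$ is a nonzero graded two-sided ideal of $\fm_i$, and hence equals $\fm_i$. Thus $u\ge j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jets} for $n\ge3$]
Let $\xi=(\xi_1,\dots,\xi_{\kappa n})$ with $\xi_d\in\fg_d^*$, extended by zero to a linear form on $\fg$. Put $\omega(x,y)=\xi([x,y])$, and let $r(a,b)$ be the rank of $\omega$ on $\fg_{\ge a}\times\fg_{\ge b}$. Composing $[X_1,Y_1]+[X_2,Y_2]$ with $\xi$ gives a bilinear form of rank $2r(1,1)$. So by \eqref{eq:dual} it suffices to show that
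\begin{equation}\label{eq:goal}
\dim\{\xi\mid r(1,1)=r\}\le2r+\kappa+4(n-1).
\end{equation}
We choose the components $\xi_d$ one at a time, in decreasing order of $d$.

For $a\in\zz$, let $K_a^d\subset\fg_a$ be the space of degree $a$ terms of those $x\in\fg_{\ge a}$ with $\omega(x,\fg_{>d-a})=0$. The identity $[xx',y]=[x,x'y]+[x',yx]$ shows that $K^d=\bigoplus_aK_a^d$ is a graded subalgebra containing $t^{\pm1}$. It depends only on $\xi_{>d}$, and $K^{d-1}\subset K^d$.

For $a+b=d$, evaluating $\omega$ on lifts as above gives a well defined pairing $\bar\omega$ on $K^d_a\times K_b^d$. It has the form
\begin{equation}\label{eq:affine}
\bar\omega(x,y)=\xi_d([x,y])+(\text{a pairing depending only on }\xi_{>d}).
\end{equation}
Its left kernel is $K_a^{d-1}$. Indeed, a lift $x$ represents an element of the kernel exactly when the form $\omega(x,\cdot)$ on $\fg_{\ge b}$ equals $\omega(x',\cdot)$ for some $x'\in\fg_{>a}$. From the definitions,
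\begin{align*}
\codim K_a^{d-1}&=r(a,b)-r(a+1,b),\\
\codim K_b^d&=r(a+1,b)-r(a+1,b+1).
\end{align*}
For $d\ge3$, take $a+b=d$ with $b-a\in\{1,2\}$, and put
\[
R_d=r(a,b)-r(a+1,b+1)=\rk\bar\omega+\codim K_a^d+\codim K_b^d .
\]
The sums over odd $d$ and over even $d$ telescope, so
\begin{equation}\label{eq:telescope}
\sum_{d\ge3}R_d=r(1,2)+r(1,3)\le2r .
\end{equation}

Stratify the set in \eqref{eq:goal} by recording, for each $d\geq 3$, the number $R_d$ and which of $\fg,\fm_0,\fm_1$ lie in $K^{d-1}$. The data for $d$ depend only on $\xi_{\ge d}$. Fix a stratum and fix $\xi_{>d}$. Let $\Xi_d$ be the set of $\xi_d$ which give the prescribed data for $d$. Let $u_d$ and $u_d'$ be the numbers of blocks for $(a,b)$ contained in $K^d$ and in $K^{d-1}$. We claim that
\begin{equation}\label{eq:level}
\dim\Xi_d\le R_d+u_d,\qquad\text{and}\qquad\dim\Xi_d\le R_d+u_d-u_d'\quad\text{if }n\nmid d .
\end{equation}

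On $\Xi_d$ the rank $\rho$ of $\bar\omega$ is constant. By \eqref{eq:affine}, the cone at infinity of $\Xi_d$ consists of forms $\eta$ such that $\eta([\cdot,\cdot])$ has rank at most $\rho$ on $K_a^d\times K_b^d$. By \eqref{eq:dual} and Lemma \ref{lem:block}, such $\eta$ form a set of dimension at most $\rho+\codim K_a^d+\codim K_b^d+u_d$. This is the first inequality.

If $n\nmid d$, the binomials \eqref{eq:binomial} are linearly independent. The pairing $\bar\omega$ vanishes on any block contained in $K^{d-1}$, so \eqref{eq:affine} then determines $\xi_d$ on that block. This gives the second inequality when $K^{d-1}$ contains all the blocks. If it contains exactly one of two blocks, say $\fm_0$, then the even part of $K^d$ is $\fm_0\times K'$ with $K'\subset\fm_1$. The argument for the first inequality, applied to $K'\subset\fm_1$, gives the bound $R_d+u_d-1$. This proves \eqref{eq:level}.

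Since the $K^d$ form a chain, $\sum_d(u_d-u_d')$ is at most 1 for odd $n$ and at most 3 for even $n$. It remains to bound the additional contribution of the degrees $d=jn$ with $1\le j\le\kappa$. There is a $J$ such that $K^{jn-1}=\fg$ exactly when $j>J$.

For $j>J$, \eqref{eq:affine} determines $\xi_d$ on all commutators. These span a hyperplane in $\fg_d$, so $\dim\Xi_d\le1$. For $j\le J$ the additional contribution is $u_d'\le2$. It is zero unless there are two blocks, which requires $n$ even and $d\equiv2\bmod4$, hence $j$ odd. So these degrees add at most $\kappa$ in total for odd $n$, and at most $\kappa+1$ for even $n$.

Finally $\xi_1$ and $\xi_2$ contribute at most $2n$. By \eqref{eq:telescope}, each stratum has dimension at most $2r+\kappa+2n+1$ for odd $n$, and at most $2r+\kappa+2n+4$ for even $n$. Since $n\ge3$, this proves \eqref{eq:goal}.
\end{proof}

\end{document}
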